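\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Rodd}{R_{\rm odd}}

\begin{document}

\title{Primitive sets and the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banks and Martin conjectured that, among primitive sets whose members have at least $k$ prime factors, all drawn from a given set $\PP$, the sum of $1/(n\log n)$ is largest for the numbers with exactly $k$ prime factors. This is known when $2\notin\PP$. We find the sharp threshold for large $k$ when $2\in\PP$. The conjecture holds if the sum of $(\log q)/q$ over the omitted primes $q\le x$ stays above $(\log 2)(\log\log x-\log\log\log x)$ by a suitable constant, and it is reversed if the sum stays below by that constant. As a consequence, every primitive set of sufficiently large integers has $\sum 1/(n\log n)<1$, so a conjecture of Erd\H os, S\'ark\"ozy, and Szemer\'edi holds with no error term.
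\end{abstract}

\maketitle

\section{Introduction}

Call a set of natural numbers {\em primitive} when none of its members divides a different member. In 1935 Erd\H os~\cite{E} proved that the sum
\[
f(\A)=\sum_{n\in\A}\frac1{n\log n}
\]
is bounded uniformly over primitive sets $\A\ne\{1\}$. Lichtman~\cite{L2} showed that its largest value is $1.6366\ldots$, attained by the primes. For primitive sets $\A\subset[x,\infty)$, Erd\H os, S\'ark\"ozy, and Szemer\'edi~\cite{ESS} conjectured the bound $1+o(1)$ as $x\to\infty$. This was recently proved by Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang, and Tao~\cite[Theorem~1.1]{ABL}, in the form
\begin{equation}
\label{eq-ABL}
f(\A)\le 1+O(1/\log x).
\end{equation}

Banks and Martin~\cite{BM} proposed a more general statement. For a set $\PP$ of primes, let $\N(\PP)$ consist of the natural numbers with all prime factors in $\PP$. Let $\N_k(\PP)$ consist of those $n\in\N(\PP)$ with $\Omega(n)=k$, where $\Omega$ counts prime factors with multiplicity. Their conjecture is that
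\begin{equation}
\label{eq-BM}
f(\A)\le f(\N_k(\PP))\quad\text{for every primitive set }\A\subset\bigcup_{j\ge k}\N_j(\PP).
\end{equation}
When $2\notin\PP$, this is true for every $k\ge1$ by~\cite[Theorem~1.3]{ABL}. When $\PP$ is the set of all primes it fails: Lichtman~\cite{L1} found that $f(\N_k(\PP))$ is smallest at $k=6$ and tends to~$1$. Gorodetsky, Lichtman, and Wong~\cite{GLW} determined the rate of convergence, and Padhi~\cite{P} proved that the sequence increases from $k=6$ on. Padhi also studied the monotonicity of $f(\N_k(\PP))$ for sets with $\sum_{q\notin\PP}(\log q)/q<\infty$, and left open the case $2\in\PP$.

The purpose of this note is to locate, for large $k$, the boundary between the sets $\PP$ containing~$2$ for which \eqref{eq-BM} holds and those for which it fails. We begin with what the answer gives for the set of all primes. Let $\underline d(\A)$ denote the lower asymptotic density of the set of all multiples of members of $\A$.

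\begin{theorem}
\label{thm-one}
There is a number $x_0$ such that every nonempty primitive set $\A\subset[x_0,\infty)$ satisfies
\[
f(\A)<\underline d(\A)\le1.
\]
For each $x\ge x_0$, the supremum of $f(\A)$ over primitive sets $\A\subset[x,\infty)$ equals $1$ and is not attained.
\end{theorem}

Thus the error term in \eqref{eq-ABL} may be deleted for large $x$. The prime $2$ is responsible for this. The odd numbers have density $\frac12$, yet the odd numbers with $k$ prime factors form a primitive set with $f>\frac12$ for every $k$ (see~\cite{P}).

For general $\PP$, we measure the omitted primes $q$ by
\[
E(x)=\sum_{\substack{q\le x\\ q\notin\PP}}\frac{\log q}q.
\]
In the next two theorems, $C$ is a sufficiently large absolute constant.

\begin{theorem}
\label{thm-holds}
Suppose that $2\in\PP$ and that
\begin{equation}
\label{eq-above}
E(x)\ge(\log2)(\log\log x-\log\log\log x)+C
\end{equation}
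for all large $x$. Then \eqref{eq-BM} holds for all large $k$, with equality only when $\A=\N_k(\PP)$. In particular, $f(\N_k(\PP))$ is eventually strictly decreasing.
\end{theorem}

\begin{theorem}
\label{thm-fails}
Suppose that $2\in\PP$ and that
\begin{equation}
\label{eq-below}
E(x)\le(\log2)(\log\log x-\log\log\log x)-C
\end{equation}
for all large $x$, and put $d_\PP=\prod_{q\notin\PP}(1-1/q)$. There is a number $x_0=x_0(\PP)$ such that the following hold for every nonempty primitive set $\A\subset\N(\PP)\cap[x_0,\infty)$.
\begin{enumerate}
\item[(a)] If $\Omega(n)\le k$ for all $n\in\A$, then $f(\A)\le f(\N_k(\PP))$, with equality only when $\A=\N_k(\PP)$.
\item[(b)] We have $f(\A)<d_\PP\,\underline d(\A)$.
\end{enumerate}
Moreover, $f(\N_k(\PP))$ is eventually strictly increasing, with limit $d_\PP$.
\end{theorem}

Under \eqref{eq-below}, then, the inequality \eqref{eq-BM} is false for every large $k$, and the best possible replacement for its right side is $d_\PP$. Theorem~\ref{thm-one} is the case $E=0$ of Theorem~\ref{thm-fails}, and the case left open in~\cite{P} is that of bounded $E$. Theorem~\ref{thm-holds} applies, for example, to the set consisting of $2$ and the primes congruent to $1$ modulo $4$. If the number of omitted primes up to $x$ is asymptotic to $cx/\log^2x$, then $E(x)\sim c\log\log x$. In this case the conjecture is true for large $k$ when $c>\log 2$ and false for large $k$ when $c<\log2$.

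Our results concern large $k$ and large integers only, and we have not computed $C$ or $x_0$. We make no claim about sets $\PP$ that satisfy neither \eqref{eq-above} nor \eqref{eq-below}.

The proofs use the Markov chain method of~\cite{ABL}, in which an integer discards one of its prime factors at random. For odd integers, each prime factor $p$ is given the weight $\frac p{p-2}\log p$, which is infinite at $p=2$. The new ingredient here is a weight for the prime $2$ that depends both on the size of the integer and on the power of $2$ dividing it. We use one such weight for Theorem~\ref{thm-holds}. For Theorem~\ref{thm-fails} we use another, for which the basic inequality of the method runs in the opposite direction.

\section{Comparing consecutive levels}

From now on $2\in\PP$, the letter $p$ denotes a member of $\PP$, and $v_p(n)$ is the exponent of $p$ in~$n$. Implied constants without a subscript are absolute; in particular they do not depend on $\PP$ or~$C$. The meaning of ``large'' may depend on both. We write $\nu(n)=1/(n\log n)$. Each $f(\N_k(\PP))$ with $k\ge1$ is finite by the theorem of Erd\H os.

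By a {\em weighting} we mean a choice of numbers $w_p(n)>0$, for $n\in\N(\PP)$ with $n\ge3$ and for $p\mid n$. Given a weighting, put $W(n)=\sum_{p\mid n}w_p(n)$. For $n\in\N(\PP)$ with $n\ge2$, define
\begin{equation}
\label{eq-R}
R(n)=\sum_{p}\frac{\nu(np)}{\nu(n)}\,\frac{w_p(np)}{W(np)}
=\sum_{p}\frac{w_p(np)}{p\,y_p\,W(np)},
\qquad\text{where } y_p=1+\frac{\log p}{\log n}.
\end{equation}
We write $R(n)=R_2(n)+\Rodd(n)$, separating the term $p=2$ from the others.

The first part of the next proposition is the sub-invariance argument of~\cite{ABL}, and the second part is its mirror image.

\begin{prop}
\label{prop-levels}
Fix a weighting and a number $x_0\ge2$, and let $\A\subset\N(\PP)$ be primitive.
\begin{enumerate}
\item[(a)] Suppose that $R(n)<1$ for all $n\in\N(\PP)$ with $n\ge x_0$. If $2^k\ge x_0$ and $\Omega(n)\ge k$ for all $n\in\A$, then $f(\A)\le f(\N_k(\PP))$, with equality only when $\A=\N_k(\PP)$.
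\item[(b)] Suppose that $R(n)>1$ for all $n\in\N(\PP)$ with $n\ge x_0$, and that $\A\subset[x_0,\infty)$. Let $\M_k$ be the set of members of $\N_k(\PP)$ that are divisible by a member of $\A$. Then $f(\M_k)$ is nondecreasing in $k$, and
\begin{equation}
\label{eq-up}
f(\M_k)\ge\sum_{\substack{n\in\A\\ \Omega(n)\le k}}\nu(n)+\sum_{\substack{n\in\A\\ \Omega(n)<k}}(R(n)-1)\nu(n).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Put $\A_j=\A\cap\N_j(\PP)$. For $j\ge1$ and $\B\subset\N_j(\PP)$, reversing the order of summation gives
\begin{equation}
\label{eq-swap}
\sum_{n\in\B}R(n)\nu(n)=\sum_{N\in\N_{j+1}(\PP)}\nu(N)\sum_{\substack{p\mid N\\ N/p\in\B}}\frac{w_p(N)}{W(N)}.
\end{equation}
The inner sum lies in $[0,1]$. It is $0$ if no $N/p$ belongs to $\B$, and it is $1$ if every $N/p$ does.

For (a), suppose first that $\A$ is finite. Let $\D_j$ be the set of members of $\N_j(\PP)$ that properly divide a member of $\A$. Since $\A$ is primitive, $\D_j$ and $\A_j$ are disjoint. If $N\in\A_{j+1}\cup\D_{j+1}$, then every $N/p$ lies in $\D_j$, and so \eqref{eq-swap} gives
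\[
f(\A_{j+1})+f(\D_{j+1})\le f(\D_j)-\sum_{n\in\D_j}(1-R(n))\nu(n).
\]
Summing over $j\ge k$, and using $f(\A_k)+f(\D_k)\le f(\N_k(\PP))$, we obtain
\[
f(\A)\le f(\N_k(\PP))-\sum_{n\in\D_k}(1-R(n))\nu(n).
\]
By exhausting $\A$ with finite subsets, we see that this also holds for infinite $\A$. If $f(\A)=f(\N_k(\PP))$, then $\D_k$ is empty, so that $\A\subset\N_k(\PP)$ and hence $\A=\N_k(\PP)$.

For (b), note that if some $N/p$ lies in $\M_j$, then $N\in\M_{j+1}\setminus\A_{j+1}$, again because $\A$ is primitive. Thus \eqref{eq-swap} gives
\[
f(\M_{j+1})-f(\A_{j+1})\ge\sum_{n\in\M_j}R(n)\nu(n)\ge f(\M_j)+\sum_{n\in\A_j}(R(n)-1)\nu(n).
\]
This proves the monotonicity. Since $\M_1=\A_1$, summing over $1\le j<k$ gives \eqref{eq-up}.
\end{proof}

To estimate $R(n)$ we need some sums over primes. Put
\[
\beta=2\log 2,\qquad \Phi(x)=\frac\beta2\log\frac{x}{\log x}\quad(x\ge e),
\]
and let $\Phi(x)=\Phi(e)$ for $0\le x<e$. Then \eqref{eq-above} says that $E(e^x)\ge\Phi(x)+C$ for large $x$, and \eqref{eq-below} says that $E(e^x)\le\Phi(x)-C$ for large $x$.

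\begin{lemma}
\label{lem-primes}
Let $G$ be continuously differentiable on $[1,\infty)$, with $G(y)\to0$ as $y\to\infty$ and with $y^3G'(y)$ bounded. Suppose that $|G'(y)|\le B/y^2$ for all $y\ge1$, and define
\[
\Sigma(G)=\sum_{p>2}\frac{\log p}p\,G\Big(1+\frac{\log p}L\Big),\qquad I(G)=\int_1^\infty G(y)\,dy.
\]
The following hold once $L$ exceeds a bound depending only on $\PP$ and $C$.
\begin{enumerate}
\item[(a)] If \eqref{eq-above} holds and $G$ is decreasing, then $\Sigma(G)\le L\,I(G)-(\Phi(L)+C)G(1)+O(B)$.
\item[(b)] If \eqref{eq-below} holds and $G$ is decreasing, then $\Sigma(G)\ge L\,I(G)-(\Phi(L)-C)G(1)-O(B)$.
\item[(c)] If \eqref{eq-below} holds, then $\Sigma(G)=L\,I(G)+O(B\log L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(x)=G(1+x/L)$, so that $|g'(x)|\le BL/(L+x)^2$ and $\int_0^\infty|g'(x)|\,dx\le B$. Mertens' theorem \cite[Theorem~2.7]{MV} shows that
\[
\sum_{2<p\le e^x}\frac{\log p}p=x-E(e^x)+O(1)\qquad(x\ge0).
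\]
By partial summation,
\begin{equation}
\label{eq-partial}
\Sigma(G)=L\,I(G)+\int_0^\infty E(e^x)g'(x)\,dx+O(B).
\end{equation}
Since $|\Phi(x)-\Phi(L)|\le|\log(x/L)|$, we also have
\begin{equation}
\label{eq-Phi}
\int_0^\infty|\Phi(x)-\Phi(L)|\,|g'(x)|\,dx\le B\int_0^\infty\frac{|\log s|}{(1+s)^2}\,ds\ll B.
\end{equation}

In case (a), the function $(E(e^x)-\Phi(x)-C)g'(x)$ is nonpositive outside a bounded interval that depends only on $\PP$ and $C$. On that interval it is $O_{\PP,C}(B/L)$. For large $L$, the integral in \eqref{eq-partial} is therefore at most
\[
\int_0^\infty(\Phi(x)+C)g'(x)\,dx+B=-(\Phi(L)+C)G(1)+O(B),
\]
by \eqref{eq-Phi}. Case (b) is the same with the inequalities reversed and $C$ replaced by $-C$. In case (c) we have $0\le E(e^x)\le\Phi(x)+O_{\PP,C}(1)$ for all $x\ge0$, so \eqref{eq-Phi} shows that the integral in \eqref{eq-partial} is $O(B\log L)$ for large $L$.
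\end{proof}

In the next two sections, given $n\in\N(\PP)$ with $n\ge3$, we write
\[
L=\log n,\qquad u=\log\log n,\qquad v=v_2(n).
\]
Note that $v\le L/\log2$ and $0<u\le L/e$, so that $v+u\le2L$. Multiplying $n$ by an odd prime $p$ leaves $v$ unchanged, replaces $L$ by $Ly_p$, and replaces $u$ by $u+\log y_p$.

\section{Proof of Theorem \ref{thm-holds}}

Put $\alpha_p=\frac p{p-2}\log p$ for odd $p$, and let
\[
t(n)=\beta v\log\frac{10L}{v+u}.
\]
Since $\log 5>\frac32$, we have $t(n)\ge\frac32\beta v$. We use the weighting
\[
w_2(n)=t(n),\qquad w_p(n)=v_p(n)\alpha_p\quad(p>2).
\]
By Proposition~\ref{prop-levels}(a), Theorem~\ref{thm-holds} follows from the next result. (For the last assertion of the theorem, take $\A=\N_{k+1}(\PP)$.)

\begin{prop}
If \eqref{eq-above} holds, then for this weighting $R(n)<1$ for all large $n\in\N(\PP)$.
\end{prop}

\begin{proof}
Abbreviate $t=t(n)$ and $W=W(n)$. Since $\alpha_p-\log p=2\alpha_p/p$, we have
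\begin{equation}
\label{eq-W}
W-L=\delta+t-\frac{\beta v}2\ge\beta v,\qquad\text{where }\delta=2\sum_{p>2}\frac{v_p(n)\alpha_p}p.
\end{equation}

We treat the odd primes first. Put $b=\beta v(1-1/(v+u))$, so that $0\le b\le\beta v\le W-L$ and $b=\beta v+O(1)$. For odd $p$,
\[
t(np)-t=\beta v\log y_p-\beta v\log\Big(1+\frac{\log y_p}{v+u}\Big)\ge b\log y_p.
\]
Since $\alpha_p\ge\log p=L(y_p-1)$, it follows that $W(np)\ge D(y_p)\ge W$, where
\[
D(y)=W+L(y-1)+b\log y.
\]
Put $G(y)=1/(yD(y))$. Inserting $w_p(np)=\log p+v_p(n)\alpha_p+2\alpha_p/p$ into \eqref{eq-R}, and noting that $\sum\alpha_p/p^2=O(1)$, we find that
\begin{equation}
\label{eq-odd1}
\Rodd(n)\le\Sigma(G)+\frac{\delta/2+O(1)}W.
\end{equation}

The function $G$ is decreasing, with $G(1)=1/W$. From $b\le W-L$ we get
\[
yD'(y)=Ly+b\le D(y)\le Wy\qquad(y\ge1).
\]
The first of these inequalities gives $|G'(y)|\le2/(y^2D(y))$, so Lemma~\ref{lem-primes}(a) applies with $B=2/W$. The second gives
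\[
L\,I(G)=1-\int_1^\infty\frac{W-L+b\log y}{y^2D(y)}\,dy
\le1-\frac1W\int_1^\infty\frac{W-L+b\log y}{y^3}\,dy.
\]
By \eqref{eq-W}, the last integral equals
\[
\frac{W-L}2+\frac b4=\frac{\delta+t}2+O(1).
\]
Combining these estimates with \eqref{eq-odd1}, we obtain
\begin{equation}
\label{eq-odd2}
\Rodd(n)\le1-\frac{t/2+\Phi(L)+C-O(1)}W.
\end{equation}

We turn to the prime $2$. Since $(v+1)\log2\le2L$,
\[
t(2n)\le\beta(v+1)\Big(\log\frac{10L}{v+u}+\frac{\log2}L\Big)\le t+\sigma,
\qquad\text{where }\sigma=\beta\log\frac{10L}u+2\beta.
\]
Here $\sigma>0$ and $\sigma=2\Phi(L)+O(1)$. Also $W(2n)=(W-t)+t(2n)$ with $W-t\ge0$. Hence
\[
R_2(n)\le\frac12\cdot\frac{t(2n)}{(W-t)+t(2n)}\le\frac12\cdot\frac{t+\sigma}{W+\sigma}\le\frac{t/2+\Phi(L)+O(1)}W.
\]
Adding this to \eqref{eq-odd2} gives $R(n)\le1-(C-O(1))/W$, which is less than $1$ if $C$ is a large enough absolute constant.
\end{proof}

\section{Proof of Theorems \ref{thm-one} and \ref{thm-fails}}

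Here the weight of the prime $2$ has the same main term as before, but two corrections are needed. For real $v\ge0$ and $u>0$, define
\[
\tau(v,u)=\beta v\big(u-\log(v+u)-13\big)-2\beta u\log\Big(1+\frac vu\Big)+v^{3/2}e^{-u/2}.
\]
In this section we put $t(n)=\max\{0,\tau(v_2(n),\log\log n)\}$, and we use the weighting
\[
w_2(n)=1+t(n),\qquad w_p(n)=v_p(n)\log p\quad(p>2).
\]
Whether $n$ is even or odd, we have
\begin{equation}
\label{eq-W2}
W(n)\le L-\frac{\beta v}2+t(n)+1.
\end{equation}
Along with $L$, $u$, and $v$, we associate with $n$ the quantities
\[
\lambda=\log\frac L{v+u},\qquad\rho=\log\Big(1+\frac vu\Big),\qquad r=v\sqrt{\frac vL}.
\]
For large $n$ they satisfy $|\lambda|\le u$, $0\le\rho\le v/u$, and $r\le v/\sqrt{\log2}\le\beta v$. Moreover,
\begin{equation}
\label{eq-ident}
\tau(v,u)=\beta v(\lambda-13)-2\beta u\rho+r,\qquad\Phi(L)=\frac\beta2(\lambda+\rho).
\end{equation}

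\begin{lemma}
\label{lem-t}
Let $n\in\N(\PP)$ be large.
\begin{enumerate}
\item[(a)] For every odd $p$ we have $t(np)\le t(n)+H(y_p)$, where
\[
H(y)=\beta(v-2\rho)\log y+2\beta(\log y+\log^2y)-r(1-y^{-1/2}).
\]
\item[(b)] We have $t(n)+\beta\lambda-O(1)\le t(2n)\le t(n)+O(u)$.
\item[(c)] We have $t(n)\ll vu$ and $t(n)^2\le rL/40$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $y\ge1$ and $s=\log y$, and put $h(\xi)=\xi\log(1+v/\xi)$. For $u\le\xi\le u+s$,
\[
h'(\xi)=\log\frac{\xi+v}\xi-\frac v{\xi+v}\ge\rho-\log\frac\xi u-1\ge\rho-s-1.
\]
Estimating the three terms of $\tau$ in turn, we get
\[
\tau(v,u+s)-\tau(v,u)\le\beta vs-2\beta s(\rho-s-1)-r(1-y^{-1/2})=H(y).
\]
When $u\ge4$ we have $v-2\rho\ge v/2$, while $r(1-y^{-1/2})\le\frac12\beta vs$. Hence $H(y)\ge0$, and so the inequality persists on taking positive parts.

For (b), we have $\log\log2n=u+O(1/L)$. On the segment joining $(v,u)$ to $(v+1,\log\log2n)$, direct differentiation shows that the partial derivative of $\tau$ in its first variable is $\beta\lambda+O(1)$, and that the partial derivative in its second variable is $O(v+1)=O(L)$. Therefore
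\[
\tau(v+1,\log\log 2n)=\tau(v,u)+\beta\lambda+O(1).
\]
This proves the upper bound, and it proves the lower bound when $\tau(v,u)\ge0$. Suppose that $\tau(v,u)<0$. By \eqref{eq-ident} we have $\tau(v,u)\ge\beta v(\lambda-15)$, so $\lambda<15$. Since $t(n)=0\le t(2n)$, the lower bound holds in this case too.

For (c), we may assume that $t(n)>0$, so that $v\ge1$. Put $\theta=\log(L/v)-12$. By \eqref{eq-ident},
\[
0<t(n)\le\beta v(\lambda-12)\le\beta v\theta\le\beta vu.
\]
Since $\sqrt{v/L}=e^{-6-\theta/2}$, and since $\theta^2e^{-\theta/2}\le16e^{-2}$ for $\theta>0$, it follows that
\[
\frac{t(n)^2}L\le\beta^2r\,\theta^2e^{-6-\theta/2}\le16\beta^2e^{-8}r\le\frac r{40}.\qedhere
\]
\end{proof}

\begin{prop}
\label{prop-expand}
If \eqref{eq-below} holds, then for this weighting $R(n)>1$ for all large $n\in\N(\PP)$.
\end{prop}

\begin{proof}
Abbreviate $t=t(n)$, and put
\[
G_1(y)=\frac1{y^2},\qquad G_2(y)=\frac{t+1-\beta v/2+H(y)}{y^3}.
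\]
Let $p$ be odd. By \eqref{eq-W2} and Lemma~\ref{lem-t}(a), we have $W(np)-Ly_p\le y_p^3G_2(y_p)$. The inequality $1/X\ge1/Y-(X-Y)/Y^2$, valid for all $X,Y>0$, now gives
\[
\frac1{y_pW(np)}\ge\frac{G_1(y_p)}L-\frac{G_2(y_p)}{L^2}.
\]
As $w_p(np)\ge\log p$, we deduce from \eqref{eq-R} that
\begin{equation}
\label{eq-odd3}
L\,\Rodd(n)\ge\Sigma(G_1)-\frac{\Sigma(G_2)}L.
\end{equation}

Lemma~\ref{lem-primes}(b), with $B=2$, shows that $\Sigma(G_1)\ge L-\Phi(L)+C-O(1)$. For $G_2$ we may take $B\ll1+t+v\ll1+vu$, so Lemma~\ref{lem-primes}(c) gives
\[
\frac{\Sigma(G_2)}L=I(G_2)+O\Big(1+\frac{vu^2}L\Big).
\]
The integrals of $1$, $\log y$, $\log^2y$, and $1-y^{-1/2}$ against $y^{-3}\,dy$ over $[1,\infty)$ are $\frac12$, $\frac14$, $\frac14$, and $\frac1{10}$, respectively. Hence
\[
I(G_2)=\frac t2-\frac{\beta v}4+\frac{\beta(v-2\rho)}4-\frac r{10}+O(1)=\frac t2-\frac{\beta\rho}2-\frac r{10}+O(1).
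\]
Because $v$ is an integer, $vu^2/L\le ru^2/\sqrt L$, and so the error $O(vu^2/L)$ is at most $r/20$ in absolute value for large $n$. Substituting into \eqref{eq-odd3} and using \eqref{eq-ident}, we arrive at
\begin{equation}
\label{eq-odd4}
L\,\Rodd(n)\ge L+C-\frac{t+\beta\lambda}2+\frac r{20}-O(1).
\end{equation}

For the prime $2$, put $T=w_2(2n)=1+t(2n)$. Then $W(2n)\le L+T$ and $y_2\le1+1/L$, so
\[
L\,R_2(n)\ge\frac T2\Big(1+\frac1L\Big)^{-1}\Big(1+\frac TL\Big)^{-1}\ge\frac T2\Big(1-\frac{1+T}L\Big)\ge\frac T2-\frac{T^2}L.
\]
Parts (b) and (c) of Lemma~\ref{lem-t} give $T\ge t+\beta\lambda-O(1)$ and $T^2\le2t^2+O(u^2)\le rL/20+O(L)$. Thus
\[
L\,R_2(n)\ge\frac{t+\beta\lambda}2-\frac r{20}-O(1).
\]
Adding this to \eqref{eq-odd4} gives $L\,R(n)\ge L+C-O(1)$, which exceeds $L$ if $C$ is a large enough absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fails}]
By Proposition~\ref{prop-expand}, we may choose $x_0\ge2$ so that Proposition~\ref{prop-levels}(b) applies. Since $\M_k\subset\N_k(\PP)$, the inequality in (a) follows from \eqref{eq-up}. It is strict if some member of $\A$ has fewer than $k$ prime factors, and it is also strict if $\A$ is a proper subset of $\N_k(\PP)$. This proves (a). Taking $\A=\N_{k-1}(\PP)$ with $2^{k-1}\ge x_0$ shows that $f(\N_k(\PP))$ is eventually strictly increasing.

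It remains to evaluate two limits. By \eqref{eq-below} and partial summation, $\sum_{q\notin\PP}1/q$ converges. For $s>1$ and $0\le z\le1$, write
\[
F(s,z)=\sum_{n\in\N(\PP)}\frac{z^{\Omega(n)}}{n^s}=\frac{J(s,z)}{(s-1)^z},
\]
where
\[
J(s,z)=\big((s-1)\zeta(s)\big)^z\prod_{p\in\PP}\frac{(1-p^{-s})^z}{1-zp^{-s}}\prod_{q\notin\PP}(1-q^{-s})^z.
\]
Both products converge uniformly on $[1,2]\times[0,1]$. So $J$ extends continuously to this rectangle, with $J(1,1)=d_\PP$.

Suppose for now that $\A$ is finite. Writing $[\B]$ for the least common multiple of the members of~$\B$, put
\[
Q(s,z)=\sum_{\emptyset\ne\B\subset\A}(-1)^{|\B|-1}\frac{z^{\Omega([\B])}}{[\B]^s},
\]
so that $Q(1,1)=\underline d(\A)$. Since $\nu(n)=\int_1^\infty n^{-s}\,ds$, inclusion--exclusion gives, for $0<z<1$,
\[
\sum_{k\ge1}f(\M_k)z^k=\int_1^\infty Q(s,z)F(s,z)\,ds=\int_1^2\frac{Q(s,z)J(s,z)}{(s-1)^z}\,ds+O(1).
\]
Here the range $s\ge2$ was estimated using $0\le QF\le\zeta(s)-1$. The measure $(1-z)(s-1)^{-z}\,ds$ has total mass $1$ on $[1,2]$, and it concentrates at $s=1$ as $z\to1^-$. Therefore
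\[
\lim_{z\to1^-}(1-z)\sum_{k\ge1}f(\M_k)z^k=d_\PP\,\underline d(\A).
\]
An eventually monotone sequence tends to its Abel limit, so $f(\M_k)\to d_\PP\,\underline d(\A)$. The same computation with $F-1$ in place of $QF$ shows that $f(\N_k(\PP))\to d_\PP$.

Now let $\A$ be finite or infinite, and fix $a\in\A$. Let $\A'$ be any finite subset of $\A$ containing~$a$. Applying \eqref{eq-up} to $\A'$ and letting $k\to\infty$, we obtain
\[
f(\A')+(R(a)-1)\nu(a)\le d_\PP\,\underline d(\A')\le d_\PP\,\underline d(\A).
\]
The positive number $(R(a)-1)\nu(a)$ does not depend on $\A'$, so taking the supremum over $\A'$ proves~(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-one}]
When $\PP$ is the set of all primes, $E(x)=0$ and $d_\PP=1$, so the first assertion is Theorem~\ref{thm-fails}(b). The primitive sets $\N_k(\PP)$ lie in $[2^k,\infty)$ and satisfy $f(\N_k(\PP))\to1$, which gives the second.
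\end{proof}

\end{document}
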